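# Destroying minimal foliations by grafting: a short proof of the Mramor–Rink theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mramor and Rink proved that a minimal foliation of a monotone variational recurrence relation of finite range can be destroyed by a $C^k$-small perturbation, provided its rotation number is approximable by rationals to an order $\sigma>1+2k(k+1)$. We give a short proof based on one cut-and-paste inequality. It uses no Peierls barrier, no near-periodicity theorem and no second rational approximation. The same proof weakens the hypothesis to $\sigma>1+k^2/2$.

## 1. Introduction

### Setting

For $x\in\mathbb R^{\mathbb Z}$ and integers $m,l$, put $(\tau_{m,l}x)_j=x_{j-m}+l$. We consider local potentials $S_j:\mathbb R^{\mathbb Z}\to\mathbb R$, $j\in\mathbb Z$, with the following properties.

- **(A)** For some $r\ge1$, each $S_j$ is a $C^2$ function of $x_{j-r},\dots,x_{j+r}$.
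- **(B)** $S_{j+m}(\tau_{m,l}x)=S_j(x)$.
- **(C)** $S_j$ is bounded below, and $S_j(x)\to\infty$ as $|x_i-x_j|\to\infty$, for $|i-j|=1$.
- **(D)** $\partial_i\partial_{i'}S_j\le0$ for $i\ne i'$, and $\partial_j\partial_{j\pm1}S_j<0$.
- **(E)** $|\partial_i\partial_{i'}S_j|\le C_0$ for all $i,i',j$.

In [MR14] the first derivatives are also assumed bounded, which makes the lower bound in (C) automatic. We do not need that assumption, and our perturbations preserve it.

For a smooth 1-periodic function $f$, the potentials $S_j^f(x)=S_j(x)+f(x_j)$ again satisfy (A)–(E). If $u$ and $u'$ differ at finitely many sites, the *$f$-cost* of changing $u$ into $u'$ is
$$\Delta_f(u,u')=\sum_j\big(S^f_j(u')-S^f_j(u)\big).$$
The costs of successive changes add, and
$$\Delta_{f+g}(u,u')=\Delta_f(u,u')+\sum_j\big(g(u'_j)-g(u_j)\big).\tag{1}$$

A sequence $x$ is an *$f$-minimizer* if every finite change of $x$ has nonnegative $f$-cost. It is *Birkhoff* if for all $m,l$ either $\tau_{m,l}x\ge x$ or $\tau_{m,l}x\le x$. Let $\mathcal B_\Omega(f)$ be the set of Birkhoff $f$-minimizers with rotation number $\lim_{|j|\to\infty}x_j/j=\Omega$. Sequences carry the topology of pointwise convergence.

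We quote two foundational facts of Aubry–Mather theory. See [KLR], [Ba] and [MR12, §4], or the summary in [MR15, §§2.4–2.5].

- **(F1) Existence.** Every $\mathcal B_\Omega(f)$ is nonempty. If $\Omega=q/p$, it contains a sequence with $y_{j+p}=y_j+q$ for all $j$.
- **(F2) The Aubry–Mather set.** Let $\omega$ be irrational. Any two distinct elements of $\mathcal B_\omega(f)$ are strictly ordered: one exceeds the other at every site. The set $\mathcal B_\omega(f)$ has a unique minimal nonempty closed shift-invariant subset, the *Aubry–Mather set*. This subset is either connected or a Cantor set.

A sequence $x$ lies *in a gap* of the Aubry–Mather set if $x^-\le x\le x^+$ and $x\neq x^\pm$ for two consecutive elements $x^-,x^+$ of that set. We write $\{t\}$ for the fractional part of $t$, and $\|t\|$ for the distance from $t$ to $\mathbb Z$.

### The result

**Theorem.** *Let the $S_j$ satisfy (A)–(E), let $k\ge2$ be an integer and let $\varepsilon>0$. Let $\omega$ be irrational with*
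$$\liminf_{p\to\infty}\,p^{k^2/2}\,\|p\omega\|=0.\tag{2}$$
*Then there is a smooth 1-periodic function $V$ with $\|V\|_{C^k}\le\varepsilon$ and the following properties.*

**(a)** *There are $\eta\in\mathbb R$ and $\delta>0$ such that $|x_0-\eta|>\delta$ whenever $x\in\mathcal B_\Omega(V)$ and $|\Omega-\omega|\le\delta$.*

**(b)** *The Aubry–Mather set of $S^V$ with rotation number $\omega$ is a Cantor set and equals $\mathcal B_\omega(V)$. No $V$-minimizer lies in any of its gaps.*

Suppose that $|\omega-q/p|<\gamma p^{-\sigma}$ has solutions with $p$ arbitrarily large. Then (2) holds as soon as $\sigma>1+k^2/2$. So (a) contains Theorem 1.4 of [MR14], and (b) contains Theorem 1.3 of [MR14]. These are the two main theorems of that paper. Both assume $\sigma>1+2k(k+1)$, and Theorem 1.4 covers only "maximally periodic" minimizers.

### Earlier proofs

Mather [Ma88] proved the destruction theorem for twist maps. He adds two bump functions to the potential and then applies his modulus of continuity for the Peierls barrier [Ma87]. That estimate rests on the fact that two minimizers cross at most once, which fails for longer interaction range.

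Mramor and Rink [MR14] treated arbitrary finite range. They keep the two bumps, introduce a second rational approximation of $\omega$, prove a near-periodicity theorem for Birkhoff sequences, and finish with an action estimate in two cases. Later they extended the modulus of continuity to finite range, using constrained minimizers [MR15]. This offers another route to the theorem, in which the work lies in proving the modulus of continuity. These are the only earlier routes we know.

Near an integrable system, a threshold linear in $k$ is known. See [Wa], which also discusses Mather's question of the best threshold in general. We do not claim that (2) is optimal.

### What is new

The new ingredient is Lemma 3. It replaces the modulus of continuity, and it replaces Sections 3 and 7 of [MR14]. It also removes the minimizers in the gaps, for which [MR14] uses a renormalized action. Approximations from above and from below are treated together. Part (a) needs no outside input except (F1) and the equidistribution of $m\omega$ modulo 1.

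Here is the idea, with $\theta=|p\omega-q|$. A first bump produces an interval of length about $p^{-k}$ that a minimizer visits with frequency at most $\theta/2$. On this interval we place a second bump, of height about $p^{-k^2}$. Suppose a minimizer of the new potential visits the top of the second bump even once. We can then copy that visit to a set of sites of density $\theta$, at a cost of $O(\theta^2)$ per copy. The resulting sequence is almost minimizing, yet it pays for the second bump twice as often as necessary. This is impossible when $\theta^2\ll p^{-k^2}$.

The use of two bumps is Mather's idea, and the last perturbation in the proof of (b) is that of [MR14, Theorem 8.1]. Exchanging segments of minimizers, hull functions, and choosing cut points by pigeonhole are standard tools.

## 2. Three lemmas

We first recall two elementary properties of a Birkhoff sequence $x$ with rotation number $\Omega$. For all integers $j,m,l$,
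$$m\Omega+l>0\quad\Longrightarrow\quad x_{j+m}+l\ge x_j.\tag{3}$$
Otherwise the Birkhoff property gives $x_{j+m}+l\le x_j$ for all $j$. Then $x_{im}+il\le x_0$ for all $i\ge1$, and so $m\Omega+l\le0$. Applying (3) with the nearest integers strictly above and strictly below $m\Omega$ gives
$$|x_{j+m}-x_j-m\Omega|\le1.\tag{4}$$

Below, $f,g,\phi$ are smooth 1-periodic functions, and
$$K=4r(2r+1)^2C_0 .$$
To *graft* $v$ into $u$ on an integer interval $[a,b]$ means to replace $u_j$ by $v_j$ for $a\le j\le b$.

**Lemma 1 (grafting a minimizer is cheap).** *Let $v$ be an $f$-minimizer and let $u$ be any sequence. Suppose that $|u_i-v_i|\le\rho$ for all $i$ within distance $2r$ of $a$ or of $b$. Then grafting $v$ into $u$ on $[a,b]$ has $f$-cost at most $K\rho^2$.*

*Proof.* Write $v-u=s+t$, where $s$ vanishes outside $[a,b]$ and $t$ vanishes on $[a,b]$. The graft changes $u$ into $u+s$. The opposite graft changes $v$ into $u+t$, and its cost is nonnegative. When we add the two costs, the terms involving $f$ cancel. Hence $\Delta_f(u,u+s)\le\sum_jE_j$, where
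$$
\begin{aligned}
E_j&=S_j(u+s)+S_j(u+t)-S_j(u)-S_j(u+s+t)\\
&=-\int_0^1\!\!\int_0^1\sum_{i,i'}\partial_i\partial_{i'}S_j(u+\lambda s+\mu t)\,s_i\,t_{i'}\;d\lambda\,d\mu .
\end{aligned}
$$
This vanishes unless $[j-r,j+r]$ meets both $[a,b]$ and its complement, which happens for at most $4r$ values of $j$. For those values, $[j-r,j+r]$ contains $a$ or $b$, so $|E_j|\le(2r+1)^2C_0\rho^2$. ∎

For $g\ge0$ and a sequence $z$, put
$$\langle g\rangle_z=\liminf_{L\to\infty}\frac1L\sum_{j=1}^Lg(z_j).$$
Note that $\langle g_1\rangle_z+\langle g_2\rangle_z\le\langle g_1+g_2\rangle_z$.

**Lemma 2 (few visits).** *Let $y\in\mathcal B_{q/p}(0)$, and let $\phi\ge0$ vanish at every $y_j$. Let $z\in\mathcal B_\omega(\phi)$, where $\alpha=|\omega-q/p|$ satisfies $0<\alpha\le1/(2r)$. Then $\langle\phi\rangle_z\le25K\alpha$.*

*Proof.* Let $[a,b]$ be any block of $\lceil1/\alpha\rceil$ sites. After adding an integer to $y$, we may assume $|y_a-z_a|\le1$. By (4),
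$$|y_j-z_j|\le3+\alpha|j-a|\le5\qquad\text{for } a-2r\le j\le b+2r.$$
Let $z'$ be the result of grafting $y$ into $z$ on $[a,b]$. By the minimality of $z$, identity (1), and Lemma 1 with $f=0$,
$$0\le\Delta_\phi(z,z')\le25K-\sum_{j=a}^b\phi(z_j).$$
Summing over consecutive blocks proves the claim. ∎

**Lemma 3 (one visit forces many).** *Let $\omega$ be irrational. Let $\theta>0$ and an integer $n\ge4r$ satisfy*
$$\|j\omega\|\ge\theta\qquad\text{for }0<j\le2n.\tag{5}$$
*If $g\ge0$, $z\in\mathcal B_\omega(f)$ and $x\in\mathcal B_\omega(f+g)$, then*
$$\langle g\rangle_z\ \ge\ \theta\,\big(g(x_0)-K(10r/n)^2\big).$$

*Proof.* Put $\rho=10r/n$.

*Where to cut.* Define the hull function $h(t)=\sup\{x_j+l:\ j,l\in\mathbb Z,\ j\omega+l\le t\}$. It is nondecreasing and satisfies $h(t+1)=h(t)+1$. By (3) and the irrationality of $\omega$, it is finite and $h(j\omega)=x_j$. Put
$$d_j=h(j\omega+\theta)-h(j\omega)\ge0 .$$
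By (5), the intervals $[\{j\omega\},\{j\omega\}+\theta]$ with $|j|\le n$ lie in $[0,1]$ and have disjoint interiors. Hence $\sum_{|j|\le n}d_j\le1$.

Consider the sums $\sum_{|j-b|\le2r}d_j$ for integers $0\le b\le n-2r$. There are more than $n/2$ of them and their total is at most $4r+1\le5r$, so one of them is at most $\rho$. The same argument applies to the left of $0$. We obtain integers $a,b$ with $-n+2r\le a\le0\le b\le n-2r$ such that
$$d_j\le\rho\quad\text{for all $j$ within distance $2r$ of $a$ or of $b$.}\tag{6}$$

*Copying the visit.* Fix $L\ge1$, and let $R=\{1\le m\le L:\ \{m\omega\}<\theta\}$. For $m\in R$, the translate $v^m=\tau_{m,\lfloor m\omega\rfloor}x$ is an $(f+g)$-minimizer, and
$$x_{m+j}-v^m_{m+j}=h(j\omega+\{m\omega\})-h(j\omega)\in[0,d_j].\tag{7}$$
Starting from $x$, graft $v^m$ on $[m+a,m+b]$ for each $m\in R$ in turn. Call the result $u$.

By (5), distinct elements of $R$ differ by more than $2n$. So when we graft $v^m$, the current sequence still equals $x$ on $[m-n,m+n]$. Lemma 1, with (6) and (7), therefore gives
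$$\Delta_{f+g}(x,u)\le|R|\,K\rho^2.\tag{8}$$
Also $u_m=x_0+\lfloor m\omega\rfloor$ for every $m\in R$. Since $g\ge0$, it follows that $\sum_{j=1}^Lg(u_j)\ge|R|\,g(x_0)$.

*Comparing with $z$.* By (7), $|u_j-x_j|\le1$ for all $j$. By (4), then, $|u_j-z_j|\le|x_0-z_0|+3$ for all $j$. Let $u'$ be the result of grafting $z$ into $u$ on $[1,L]$. Lemma 1 and (1) give
$$\Delta_{f+g}(u,u')\le K\big(|x_0-z_0|+3\big)^2+\sum_{j=1}^Lg(z_j)-|R|\,g(x_0).\tag{9}$$
The left sides of (8) and (9) add up to $\Delta_{f+g}(x,u')$, which is nonnegative. Thus
$$\sum_{j=1}^Lg(z_j)\ \ge\ |R|\,\big(g(x_0)-K\rho^2\big)-K\big(|x_0-z_0|+3\big)^2 .$$
Divide by $L$ and let $L\to\infty$. By equidistribution, $|R|/L\to\theta$, and the lemma follows. ∎

## 3. Proof of the Theorem

### Step 1. Choice of constants

Fix a smooth $\chi:\mathbb R\to[0,1]$ that is supported in $(-\frac12,\frac12)$ and equals $1$ on $[-\frac14,\frac14]$. Put
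$$\kappa=\frac{\varepsilon}{3\|\chi\|_{C^k}},\qquad Q=\Big\lceil\frac{50K}{\kappa}\Big\rceil .$$
The *bump on* an open interval $I$ with centre $c$ and length $\ell\le1$ is the 1-periodic function
$$\xi\mapsto\kappa\ell^k\sum_{l\in\mathbb Z}\chi\Big(\frac{\xi-c-l}{\ell}\Big).$$
It has $C^k$ norm at most $\varepsilon/3$ and vanishes outside $I+\mathbb Z$. It takes its maximum value $\kappa\ell^k$ on the middle half of $I$.

By (2), we can make $p^{k^2/2}|p\omega-q|$ as small as we like. Dividing $p$ and $q$ by a common factor only decreases this quantity. So we can fix coprime integers $p\ge1$ and $q$ such that the numbers
$$\theta=|p\omega-q|,\qquad H=\kappa\,(2Q)^{-k}p^{-k^2}$$
satisfy
$$\theta\le\frac1{16rp},\qquad K(80r\theta)^2<\frac H2.\tag{10}$$

Put $n=\lfloor1/(4\theta)\rfloor$. Then $n\ge4r$ and $n\ge1/(8\theta)$. To check (5), let $0<j\le2n$ and $l\in\mathbb Z$, and write
$$p(j\omega-l)=(jq-pl)+j(p\omega-q).$$
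If $jq\ne pl$, then $|j\omega-l|\ge(1-j\theta)/p\ge1/(2p)\ge\theta$. If $jq=pl$, then $p$ divides $j$, and $|j\omega-l|=j\theta/p\ge\theta$. So (5) holds.

### Step 2. Two bumps create a forbidden point

By (F1), choose $y\in\mathcal B_{q/p}(0)$ with $y_{j+p}=y_j+q$. It takes at most $p$ values modulo 1. Hence some open interval $J$ of length $1/p$ contains no point $y_j+l$. Let $\phi$ be the bump on $J$, and choose $z\in\mathcal B_\omega(\phi)$ by (F1). Lemma 2 gives
$$\langle\phi\rangle_z\le25K\theta/p .$$

Divide the middle half of $J$ into $Qp^{k-1}$ equal intervals. Each has length $1/(2Qp^k)$, so the bump on it has height $H$. These bumps have disjoint supports, on which $\phi=\kappa p^{-k}$. Their sum is therefore at most $(Hp^k/\kappa)\,\phi$. So one of them, say $\psi$, satisfies
$$\langle\psi\rangle_z\le\frac1{Qp^{k-1}}\cdot\frac{Hp^k}{\kappa}\cdot\frac{25K\theta}{p}\le\frac{\theta H}2.\tag{11}$$
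Let $\eta$ be the centre of its interval, so that $\psi(\eta)=H$. We claim that
$$\text{no }x\in\mathcal B_\omega(\phi+\psi)\text{ has }x_0=\eta.\tag{12}$$
Indeed, for such an $x$, Lemma 3 and (10) would give
$$\langle\psi\rangle_z\ge\theta\big(H-K(80r\theta)^2\big)>\frac{\theta H}{2},$$
contradicting (11).

### Step 3. Nearby rotation numbers

We show that (a) holds for every $V$ such that no $x\in\mathcal B_\omega(V)$ has $x_0=\eta$.

Suppose it does not. Then there are $x^i\in\mathcal B_{\Omega_i}(V)$ with $\Omega_i\to\omega$ and $x^i_0\to\eta$. By (4), a subsequence converges pointwise to some $x$. Being Birkhoff and being a $V$-minimizer are closed conditions, and (4) passes to the limit. So $x\in\mathcal B_\omega(V)$ and $x_0=\eta$, a contradiction.

By (12), this already proves (a) for $V=\phi+\psi$. One more perturbation gives (a) and (b) together.

### Step 4. Emptying the gaps

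Put $f=\phi+\psi$, let $\mathcal M\subset\mathcal B_\omega(f)$ be the Aubry–Mather set, and let $\Sigma=\{w_0:w\in\mathcal M\}$. The set $\Sigma$ is nonempty and invariant under integer translations. It is closed, by (4) and the closedness of $\mathcal M$. It omits $\eta$, by (12). Hence $\mathcal M$ is not connected, and by (F2) it is a Cantor set.

Choose a smooth 1-periodic $g\ge0$ with zero set exactly $\Sigma$ and with $\|g\|_{C^k}\le\varepsilon/3$. Put $V=f+g$, so that $\|V\|_{C^k}\le\varepsilon$. By shift invariance, every $w\in\mathcal M$ has $g(w_j)=0$ for all $j$. Therefore $\langle g\rangle_w=0$, and (1) shows that $\mathcal M\subset\mathcal B_\omega(V)$.

Conversely, let $x\in\mathcal B_\omega(V)$. Since $\omega$ is irrational, for every $n\ge4r$ condition (5) holds with some $\theta>0$. Lemma 3, applied with any element of $\mathcal M$ as $z$, gives $g(x_0)\le K(10r/n)^2$ for all such $n$. So $g(x_0)=0$, which means that $x_0=w_0$ for some $w\in\mathcal M$. The strict ordering in (F2) forces $x=w$.

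Thus $\mathcal B_\omega(V)=\mathcal M$, and this Cantor set is the Aubry–Mather set of $S^V$. Since $\eta\notin\Sigma$, Step 3 gives (a) for this $V$.

Finally, suppose that a $V$-minimizer $x$ satisfies $x^-\le x\le x^+$, where $x^-,x^+$ are consecutive elements of $\mathcal M$. Let $\tau$ be any shift other than the identity. Since $\omega$ is irrational, $\tau x^-\ne x^-$. Replacing $\tau$ by its inverse if necessary, we may assume that $\tau x^-$ lies above $x^-$. Then
$$\tau x\ge\tau x^-\ge x^+\ge x .$$
So $x$ is Birkhoff, and it has rotation number $\omega$. Hence $x\in\mathcal B_\omega(V)=\mathcal M$, and $x$ equals $x^-$ or $x^+$. This proves (b). ∎

**Remark.** A Liouville number satisfies (2) for every $k$. For such $\omega$, the function $V$ can therefore be chosen in any $C^\infty$ neighbourhood of $0$.
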